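\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{enuma}{\begin{enumerate}[\upshape(a)]}{\end{enumerate}}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\CMSO}{\mathrm{CMSO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\frakA}{\mathfrak A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}

\begin{document}
\title[The Transduction Hierarchy beyond Sparse Structures]
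{The Monadic Second-Order Transduction Hierarchy beyond Sparse Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumensath and Courcelle proved that monadic second-order transductions arrange
the classes of finite incidence structures in a chain of type $\omega+3$, and
they asked whether this chain contains every class of finite relational
structures. We show that it contains every class whose relations have no long
ladders. The relations may be dense and of any arity, and no counting is
needed. In particular, Seese's conjecture holds for these classes. We also
determine the first $\omega$ levels of the hierarchy for arbitrary classes.
The main step is to show that a class without long ladders either encodes all
grids, or its relations can be expressed by definable unary functions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{monadic second-order transduction} colours a structure, takes a fixed
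number of copies of it, and defines a new structure in the result by formulae
of monadic second-order logic ($\MSO$). For classes of finite structures, one
writes
\[
  \calC \sqsubseteq \calK \quad:\Longleftrightarrow\quad
  \calC \subseteq \tau(\calK) \text{ for some such transduction } \tau\,.
\]
Blumensath and Courcelle~\cite{BC} determined this preorder on classes of
incidence structures or, equivalently, on classes of sparse structures. Up to
equivalence, the only nonempty classes are
\begin{itemize}
\item the trees of height~$n$, one class for every~$n$;
\item the paths;
\item the trees;
\item the grids.
\end{itemize}
They asked whether the list remains complete without sparsity
\cite[Open Problem~9.3]{BC}. A positive answer would imply the conjecture of
Seese~\cite{Seese} that a class of finite structures with a decidable
$\MSO$-theory can be obtained from trees by a transduction.

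For graphs, much is known. Courcelle and Oum~\cite{CO} produce all grids from
any class of unbounded clique-width, using the extension $\CMSO$ of $\MSO$ by
modular counting. Building on this and on~\cite{BGP}, Boja\'nczyk and
Ohlmann~\cite{BO} showed that the list is complete for $\CMSO$-transductions of
graphs, and for $\MSO$-transductions of graphs of bounded clique-width.
Recently, Siebertz~\cite{Siebertz} proved that decompositions of graphs of
bounded clique-width can be produced by an $\MSO$-transduction. Two gaps
remain. Without counting, these results do not produce grids. With or without
counting, they do not cover relations of arity three or more.

In the present article we close both gaps for relations that are
\emph{ladder-free,} that is, stable in the sense of model theory. All sparse
relations are ladder-free, and so are many dense ones. Our main result,
Theorem~\ref{Thm: hierarchy}, has three parts.
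\begin{itemize}
\item The list is complete for $\MSO$-transductions if every relation is
  ladder-free or is a binary relation of bounded clique-width. This contains
  the theorem of~\cite{BC} and the $\MSO$-part of that of~\cite{BO}.
\item It is complete for $\CMSO$-transductions if every relation of arity at
  least three is ladder-free. This contains the $\CMSO$-part of~\cite{BO}.
\item With no assumption at all, a class either encodes all paths or it is
  equivalent to a class of trees of bounded height.
\end{itemize}
We do not solve the problem in full. In particular, we leave Seese's conjecture
open for classes with long ladders.

All three parts rest on a normal form (Theorem~\ref{Thm: flat}). If a
ladder-free class does not encode all grids, then its relations are Boolean
combinations of unary predicates and equations $f(x)=g(y)$, where $f$ and $g$
are first-order definable in a colouring of the structure. Since functions are
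sparse, we can then apply the earlier classifications.

The closest previous result is due to Dreier, Gajarsk\'y, and
Pilipczuk~\cite{DGP}. They construct a definable sparse encoding for
monadically stable classes of graphs all of whose first-order transductions
have linear neighbourhood complexity. Before that, stable graphs of bounded
clique-width were encoded in graphs of bounded tree-width in~\cite{NOPRS}.
Neither hypothesis is available to us. The absence of grids gives direct
information only about definable graphs without large bicliques, and this is
all we use. Furthermore, for relations of higher arity we have to deal with
families of sets indexed by tuples. We therefore need a different proof of the
covering lemma of~\cite{DGP}, as well as an argument that lowers the arity.

Section~\ref{Sect: prelim} recalls the results we quote, and
Section~\ref{Sect: sparse} treats definable sparse graphs. The combinatorial
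core of the proof is Section~\ref{Sect: lines}. It is applied to stable
relations in Section~\ref{Sect: partitions}, and the normal form is derived in
Section~\ref{Sect: functions}. In Section~\ref{Sect: hierarchy} we state and
prove the main theorem. Section~\ref{Sect: conclusion} describes what is left
open.

\section{Preliminaries}
\label{Sect: prelim}

Structures are finite, signatures are finite and relational, and
$[n]:=\{0,\dots,n-1\}$. The domain of~$\frakA$ is~$A$. Transductions are defined
as in~\cite{BC}; in particular, they may use arbitrary subsets of the domain as
\emph{parameters.} A transduction is \emph{first-order} if its formulae are. We
write $\calC\equiv\calK$ for $\calC\sqsubseteq\calK\sqsubseteq\calC$.

\begin{defi}
(a) The \emph{standard classes} are the empty class, the classes $\calT_n$ of
complete trees of height~$n$, the class~$\calP$ of paths, the
class~$\calT_\omega$ of trees, and the class~$\calG$ of grids.

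(b) A class is \emph{sparse} if there is a number~$k$ such that, in each of its
structures, every relation has at most $k|X|$ tuples inside any set~$X$.
\end{defi}

\begin{thm}[{\cite[Theorems 6.4 and 9.2, Lemma 9.1]{BC}}]\label{Thm: BC}
We have
\[
  \emptyset\sqsubset\calT_0\sqsubset\calT_1\sqsubset\dots\sqsubset\calP
  \sqsubset\calT_\omega\sqsubset\calG\,.
\]
Every class satisfies $\calC\sqsubseteq\calG$, and every sparse class is
equivalent to a standard class.
\end{thm}

\begin{defi}
(a) A \emph{ladder} of length~$l$ for a formula $\varphi(\bar x;\bar y)$
consists of tuples $\bar a_i,\bar b_i$, for $i<l$, such that
$\varphi(\bar a_i;\bar b_j)$ holds if and only if $i\leq j$.

(b) A relation symbol~$R$ is \emph{ladder-free} in~$\calC$ if there is a bound
on the length of the ladders in structures of~$\calC$, for all atomic formulae
with symbol~$R$ and all partitions of their variables. The class is
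\emph{ladder-free} if all its symbols are.

(c) $\calC$ is \emph{monadically stable} if every first-order formula with set
parameters has such a bound, independent of the values of the parameters.
\end{defi}

\begin{exa}
A ladder of length~$l$ in an $r$-ary relation yields $l(l+1)/2$ tuples on at
most $rl$ elements. Hence, sparse classes are ladder-free. So are equivalence
relations, the collinearity relations of partial linear spaces, and all Boolean
combinations of ladder-free relations.
\end{exa}

\begin{thm}[\cite{BS,BL}]\label{Thm: stability}\leavevmode
\begin{enuma}
\item If $\calC$ is not monadically stable, a first-order transduction produces
  from~$\calC$ all half-graphs, that is, the bipartite graphs with edges
  $a_ib_j$ for $i\leq j<l$.
\item If $\calC$ is ladder-free but not monadically stable, a first-order
  transduction produces all graphs from~$\calC$.
\end{enuma}
\end{thm}

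Part~(b) is usually phrased as follows: a monadically dependent class with
stable atomic formulae is monadically stable (see also~\cite{PT}). It makes no
difference here whether or not the class is closed under substructures.

We turn to graphs. A graph is \emph{$K_{t,t}$-free} if it does not have
$K_{t,t}$ as a subgraph, induced or not. Its \emph{degeneracy} is the largest
minimum degree of a subgraph. A graph of degeneracy~$d$ has a linear order in
which every vertex has at most $d$~smaller neighbours. So it has an orientation
of out-degree at most~$d$, a proper colouring with $d+1$ colours, and at most
$dn$ edges on any $n$~vertices. Conversely, the last condition bounds the
degeneracy by~$2d$.

\begin{thm}\label{Thm: induced}
For all numbers $t,k$ and every graph~$H$, each $K_{t,t}$-free graph of
sufficiently large degeneracy has
\begin{enuma}
\item an induced subgraph that is a subdivision of~$H$ \textup{\cite{KO};}
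\item an induced $K_{2,2}$-free subgraph of degeneracy at least~$k$
  \textup{\cite{McCarty,DGHMS}.}
\end{enuma}
\end{thm}

We need two known sampling arguments. The first statement goes back
to~\cite{KO}; the second is an instance of the method of Clarkson and
Shor~\cite{CS}. The \emph{$1$-subdivision} of a graph~$\Gamma$ is the incidence
graph between its vertices and its edges.

\begin{lem}\label{Lem: subdivision}
For all $t,k$, every bipartite $K_{t,t}$-free graph of sufficiently large
degeneracy contains an induced $1$-subdivision of a graph~$\Gamma$ of minimum
degree at least~$k$, with all vertices of~$\Gamma$ on the same side.
\end{lem}
\begin{proof}
By Theorem~\ref{Thm: induced}\,(b), we may assume that the graph is
$K_{2,2}$-free and of large degeneracy~$d$. Pass to an induced subgraph of
minimum degree~$d$, with sides $U,W$ where $|U|\geq|W|$. It has at most $2d|U|$
edges, so at least half of the vertices in~$U$ have degree at most~$4d$. Put
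each vertex of~$W$ into a set~$W'$ independently with probability $1/d$, and let
$U'$ consist of the vertices with exactly two neighbours in~$W'$. A vertex
of~$U$ of degree at most~$4d$ lies in~$U'$ with probability at least
$\binom d2d^{-2}(1-1/d)^{4d}\geq2^{-10}$. For large~$d$, the expectation of
$|U'|-k|W'|$ is therefore positive. As there is no $K_{2,2}$, the set
$U'\cup W'$ induces the $1$-subdivision of a simple graph on~$W'$. If
$|U'|>k|W'|$, this graph has a subgraph of minimum degree at least~$k$.
\end{proof}

For a family~$\calF$ of sets and a set~$S$, let $\Gamma_k(\calF,S)$ be the graph
on~$S$ in which two vertices are adjacent if they belong to a common
$F\in\calF$ with $|F\cap S|\leq k$.

\begin{lem}\label{Lem: sampling}
If $\Gamma_2(\calF,S)$ has at most $\delta|S|$ edges, for all $S\subseteq V$,
then $\Gamma_k(\calF,S)$ has degeneracy at most $2^{k+1}\delta$, for all
$S\subseteq V$.
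\end{lem}
\begin{proof}
For a uniformly random $S'\subseteq S$, an edge of $\Gamma_k(\calF,S)$ belongs
to $\Gamma_2(\calF,S')$ with probability at least~$2^{-k}$. Hence,
$\Gamma_k(\calF,S)$ has at most $2^k\delta|S|$ edges. The same bound applies to
its subgraphs, since a subgraph with vertex set~$S_0$ is contained in
$\Gamma_k(\calF,S_0)$.
\end{proof}

\section{First-order definitions and sparse graphs}
\label{Sect: sparse}

Fix a class~$\calC$. Our statements will concern a collection of
\emph{instances,} each consisting of a nonempty structure $\frakA\in\calC$ and
some additional data. One structure may occur in many instances. A number is
\emph{bounded} if it has an upper bound that is the same for all instances.

\begin{defi}
(a) A relation on~$A$ is \emph{definable} if a single first-order formula
defines it in every instance, for suitable values of its set parameters. A
relation on $A\times[c]$, with $c$~fixed, is definable if its finitely many
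components are. Functions, graphs, and partitions are regarded as relations.

(b) A family of subsets of~$A$ is \emph{definable} if it consists of the sets
$\{\,y\mid R(\bar a,y)\,\}$, where $R$ is definable and $\bar a$~ranges over a
definable set of tuples from $A\times[c]$.

(c) The class~$\calC$ is \emph{tame} if, for every~$t$ and every collection of
instances, definable $K_{t,t}$-free graphs have bounded degeneracy.
\end{defi}

Note that every subset, every constant function, and every colouring with
boundedly many colours is definable. For a definable partition, so is a
function that maps each element to a chosen representative of its part.

\begin{lem}\label{Lem: tame}
If $\calG\not\sqsubseteq\calC$ then $\calC$ is tame.
\end{lem}
\begin{proof}
Otherwise, a transduction produces from~$\calC$ a class of $K_{t,t}$-free graphs
of unbounded degeneracy. By Theorem~\ref{Thm: induced}\,(a), these contain
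induced subdivisions of all grids. Given the vertices of such a subdivision and
its branch vertices as parameters, an $\MSO$-transduction recovers the grid.
\end{proof}

Until the end of Section~\ref{Sect: functions} we assume that $\calC$ is tame.
Isolated vertices are ignored when we speak of the subgraphs defined by a
formula.

\begin{lem}\label{Lem: subgraphs}\leavevmode
\begin{enuma}
\item For every first-order formula, there is a number~$t$ such that some
  subgraph of $K_{t,t}$ is not defined by it in any structure of~$\calC$, for
  any parameters.
\item If a single formula defines all subgraphs of a graph~$H$, then $H$ has
  bounded degeneracy.
\end{enuma}
\end{lem}
\begin{proof}
(a) holds since there are bipartite $K_{2,2}$-free graphs of arbitrarily large
degeneracy, for instance the incidence graphs of projective planes. In~(b), the
graph~$H$ is definable and, by~(a), it is $K_{t,t}$-free for a fixed~$t$.
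\end{proof}

For a vertex~$v$ of a directed graph~$H$, let $\Out[v]$ consist of~$v$ and its
out-neighbours. We denote by~$H^+$ the undirected graph in which two vertices
are adjacent if they lie in a common set $\Out[v]$.

\begin{lem}\label{Lem: digraphs}
Let $H$ be a directed graph of bounded out-degree whose underlying undirected
graph is definable.
\begin{enuma}
\item $H^+$ has bounded degeneracy.
\item There are boundedly many definable functions whose values at any
  vertex~$v$ form the set $\Out[v]$.
\end{enuma}
\end{lem}
\begin{proof}
(a) Let $d\geq1$ bound the out-degree and let $\calF$ be the family of
neighbourhoods in the underlying graph. Any subgraph of $\Gamma_2(\calF,S)$ can
be defined from~$S$ and a set containing, for each of its edges, a vertex whose
neighbours in~$S$ are the ends of that edge. By Lemmas
\ref{Lem: subgraphs}\,(b) and~\ref{Lem: sampling}, the graphs
$\Gamma_{2d}(\calF,S)$ have bounded degeneracy.

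Fix~$S$ and let $B$ be the set of vertices outside~$S$ with more than $2d$
neighbours in~$S$. Then $(2d+1)|B|\leq d(|B|+|S|)$, so $|B|\leq|S|$. The sets
$\Out[v]$ with $v\in S\cup B$ account for at most $2(d+1)^2|S|$ edges of~$H^+$.
Every other edge of~$H^+$ inside~$S$ belongs to $\Gamma_{2d}(\calF,S)$.

(b) Add to~$H^+$ an edge $uw$ whenever $u\to v\to w$ and $u\neq w$. The new
edges have an orientation of out-degree at most~$d^2$, so the resulting graph
has a proper colouring with boundedly many colours. An out-neighbour of~$v$ is
then the only neighbour of~$v$ in~$H$ with its colour. For a colour~$\alpha$,
let $f_\alpha(v)$ be the out-neighbour of colour~$\alpha$ if there is one, and
$v$ otherwise. This function is definable, with the set of vertices in the
first case as an additional parameter. We take these functions and the
identity.
\end{proof}

\section{Almost disjoint families}
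\label{Sect: lines}

In this section we fix a definable partition~$P$ of~$A$ and a definable
family~$\calL$ of subsets of~$A$, which we call \emph{lines.} We assume that the
intersection of any two distinct lines meets at most $b$~parts of~$P$, for a
fixed number~$b$.

\begin{prop}\label{Prop: lines}
There is a definable partition~$P'$ of~$A$ such that every part of~$P'$ is
contained in a member of $P\cup\calL$, and every member of $P\cup\calL$ meets
boundedly many parts of~$P'$.
\end{prop}

The difficulty is that lines are given by tuples. We can neither colour them
nor apply tameness to a graph that has them as vertices. Our aim is therefore
to represent them by single elements. We say that $\calL_0\subseteq\calL$
\emph{has names} if there is an injection $\nu:\calL_0\to A\times[c]$ such that
the relation $\{\,(\nu(L),y)\mid L\in\calL_0,\ y\in L\,\}$ is definable.

The \emph{length} of a line is the number of parts it meets. Set $h:=b+2$. A
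set $M\subseteq A$ \emph{selects} those lines that contain at least $h$ of its
elements. We first show that a few long lines can always be selected.

\begin{lem}\label{Lem: selection}
Let $L_1,\dots,L_s$ be distinct lines of length at least
$N(s):=hs+b(s+2^{hs})$. There is a set~$M$ that selects exactly these lines and
each of whose elements lies on exactly one of them.
\end{lem}
\begin{proof}
We choose $h$~elements on each~$L_i$, one after the other and in pairwise
distinct parts. When choosing an element on~$L_i$, we avoid all lines
$L_j$ with $j\neq i$, and all lines other than~$L_i$ that already contain $b+1$
chosen elements. Any $b+1$ chosen elements lie on at most one line. Hence, at
most $s+2^{hs}$ lines have to be avoided, and each of them intersects~$L_i$
within $b$~parts. So the choice is possible. A line different from
$L_1,\dots,L_s$ receives at most $b+1$ elements.
\end{proof}

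We call a line \emph{long} if its length is at least~$N$, for a number~$N$ to be
fixed in the next lemma. Let $I$ be the bipartite graph that joins each long
line to the parts it meets. For $S\subseteq A$, let $\Delta(S)$ be the graph
on~$P$ in which $Q$ and~$Q'$ are adjacent if, for some long line~$L$, they are
the only two parts that meet $L\cap S$.

\begin{lem}\label{Lem: no bicliques}
We can choose $N$ and~$t'$ such that $I$ is $K_{t',t'}$-free and the graphs
$\Delta(S)$ have bounded degeneracy.
\end{lem}
\begin{proof}
We identify parts with their representatives and consider two formulae.
\begin{itemize}
\item The first has parameters $M,S$. It joins two parts if both meet $L\cap S$,
  for some line~$L$ selected by~$M$.
\item The second has parameters $M,M_0,C$. It defines the bipartite graph that
  joins $m\in M_0$ to a part~$Q$ if some line selected by~$M$ contains~$m$ and
  meets $C\cap Q$.
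\end{itemize}
Neither formula mentions~$N$. Let $t$ be large enough for both of them in
Lemma~\ref{Lem: subgraphs}\,(a), and set $N:=N(t^2)$ and $t':=t+bt^2$.

Suppose that $\Delta(S)$ contains $K_{t,t}$. Given a subgraph of this biclique,
take one witnessing line for each of its edges and select these lines by
Lemma~\ref{Lem: selection}. The first formula then defines the subgraph,
contrary to the choice of~$t$. Thus, the graphs $\Delta(S)$ are $K_{t,t}$-free.
Being definable, they have bounded degeneracy.

Suppose that $I$ contains $K_{t',t'}$, and let $L_1,\dots,L_t$ be among its
lines. Discarding the parts that meet an intersection of two of them, we are
left with parts $Q_1,\dots,Q_t$ such that the sets $L_i\cap Q_j$ are nonempty
and pairwise disjoint. Choose $c_{ij}\in L_i\cap Q_j$. Let $M$ select
$L_1,\dots,L_t$ as in Lemma~\ref{Lem: selection}, and let $M_0\subseteq M$ have
one element on each~$L_i$. As $C$ ranges over the sets of elements~$c_{ij}$, the
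second formula defines all subgraphs of $K_{t,t}$. This is again a
contradiction.
\end{proof}

With this bound we can single out arbitrarily many lines at once, provided
that each has some private elements.

\begin{lem}\label{Lem: private}
Let $\calL_0$ be a set of long lines. Suppose that every $L\in\calL_0$ meets
$h$~parts that are met by no other line of~$\calL_0$. Then $\calL_0$ has names.
\end{lem}
\begin{proof}
Let $M_L$ consist of one element of~$L$ from each of these $h$~parts, and let
$M$ be the union of the sets~$M_L$. Then $M$ has at most one element in every
part, and $L\cap M=M_L$ for $L\in\calL_0$. Let $\calF$ be the family of all long
lines. For $S\subseteq M$, the graph $\Gamma_2(\calF,S)$ is isomorphic to a
subgraph of~$\Delta(S)$. By Lemmas \ref{Lem: no bicliques}
and~\ref{Lem: sampling}, the graph $\Gamma_h(\calF,M)$ has bounded degeneracy.
As the sets~$M_L$ have size~$h$, this remains true when we contract each of
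them to a vertex. Consequently, we can colour the sets~$M_L$ with boundedly many
colours such that no edge joins two different sets of the same colour.

We claim that $\calL_0$ consists of the long lines that contain exactly
$h$~elements of~$M$, all of the same colour. The lines in~$\calL_0$ have this
property. Conversely, if $L'$ has it, then $L'\cap M$ is a monochromatic clique
of $\Gamma_h(\calF,M)$. Hence, $L'\cap M=M_L$ for some $L\in\calL_0$, and $h>b$
implies $L'=L$.

Thus $\calL_0$ is a definable family, and any element of~$M_L$ can serve as the
name of~$L$.
\end{proof}

\begin{lem}\label{Lem: incidence}
The graph~$I$ has bounded degeneracy.
\end{lem}
\begin{proof}
By Lemmas \ref{Lem: subdivision} and~\ref{Lem: no bicliques}, it is enough to
bound the minimum degree~$k$ of a graph~$\Gamma$ whose $1$-subdivision is an
induced subgraph of~$I$, with all vertices of~$\Gamma$ on one side. If these
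vertices are parts and $S$ is their union, then $\Gamma$ is a subgraph
of~$\Delta(S)$ and we are done.

Suppose that the vertices of~$\Gamma$ are lines. Then every edge is a part that
meets its two ends and no other vertex of~$\Gamma$. Choose a uniformly random
set~$Z$ of vertices, and let $\calL_0$ consist of the members of~$Z$ with at
least $h$~neighbours outside~$Z$. If $k$ is large in terms of~$h$, each edge has
both ends in~$\calL_0$ with probability at least~$1/8$. For some~$Z$, the
subgraph~$\Gamma_0$ induced by~$\calL_0$ therefore has degeneracy at
least~$k/16$.

The edges leaving~$Z$ provide the parts required in Lemma~\ref{Lem: private}.
Hence, $\calL_0$ has names. We can now define every subgraph of~$\Gamma_0$ on
these names, using as a parameter the union of the parts that are its edges.
The formula does not depend on~$k$. By Lemma~\ref{Lem: subgraphs}\,(b), it
follows that $k$ is bounded.
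\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: lines}]
Orient~$I$ with bounded out-degree~$d$. Let $\calL_1$ be the set of long lines
of length at least $h+d$, and let $H$ be the restriction of the oriented graph
to the disjoint union of $P$ and~$\calL_1$.

(1) We show that $\calL_1$ has names. For every $L\in\calL_1$, choose $h$~parts
that have~$L$ as an out-neighbour. Say that two lines \emph{conflict} if a part
chosen for one of them meets the other. Suppose that a part~$Q$ chosen for~$L$
meets~$L'$. If $Q\to L'$, then there are at most $hd$ possibilities for~$L'$,
given~$L$. If $L'\to Q$, there are at most $d^2$ possibilities for~$L$,
given~$L'$. So the conflict graph has an orientation of bounded out-degree, and
$\calL_1$ is a union of boundedly many sets without conflicts.
Lemma~\ref{Lem: private} gives names to each of these sets. We place them in
separate copies of~$A$.

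(2) The graph underlying~$H$ is now definable. By
Lemma~\ref{Lem: digraphs}\,(a), we can order its vertices such that each has
boundedly many smaller neighbours in~$H^+$. For $y\in Q\in P$, let $f(y)$ be the
least member of $\Out[Q]$ that contains~$y$. By Lemma~\ref{Lem: digraphs}\,(b),
a colouring of~$A$ can record which member this is, so $f$ is definable. Let
$P'$ be the partition into the fibres of~$f$. The fibre over~$X$ is contained
in~$X$.

A part of~$P$ meets at most $d+1$ fibres. This also takes care of the lines
outside~$\calL_1$, whose length is bounded. Let $L\in\calL_1$ and
$y\in L\cap Q$. There are at most $d$~parts with $L\to Q$. For any other part we
have $L\in\Out[Q]$, so $f(y)$ is~$L$ or a smaller neighbour of~$L$ in~$H^+$.
Hence, $L$ meets boundedly many fibres.
\end{proof}

\section{Stable relations and partitions}
\label{Sect: partitions}

In this section and the next one, $\calC$ is both tame and monadically stable.
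We use stability through Shelah's $2$-rank, also known as the Littlestone
dimension.

\begin{defi}
Let $V$ be a finite set with a family of subsets, called \emph{tests.}

(a) The \emph{rank} of $X\subseteq V$ is defined as follows. We set
$\rk(\emptyset):=-1$, and $\rk(X)\geq0$ for $X\neq\emptyset$. For $j\geq0$, we
have $\rk(X)\geq j+1$ if, for some test~$T$, both $X\cap T$ and $X\setminus T$
have rank at least~$j$.

(b) A test~$T$ is \emph{large} on $X\neq\emptyset$ if $\rk(X\cap T)=\rk(X)$. Its
\emph{deviation} $\dev(X,T)$ is $X\setminus T$ if $T$ is large on~$X$, and
$X\cap T$ otherwise.
\end{defi}

The rank is monotone, and $X\cap T$ and $X\setminus T$ cannot both have the rank
of~$X$. Hence,
\[
  \rk(\dev(X,T))<\rk(X)\,.
\]
By induction on the rank, $X$ has a subset~$X_0$ of the same rank and of size at
most $2^{\rk(X)}$. A test containing such a set~$X_0$ is large on~$X$, while a
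test disjoint from it is not. Finally, $\rk(V)$ is bounded in terms of the
length of the longest ladder of the membership relation
\cite[Lemma~6.7.9]{Hodges}. For definable families of sets and of tests, it
follows that ranks are bounded and that ranks and largeness are definable.

Fix a definable relation $R(\bar x,y)$ and take as tests the sets
$T_{\bar a}:=\{\,y\mid R(\bar a,y)\,\}$. A \emph{$k$-cell} over a partition~$P$
is the intersection of a part of~$P$ with at most $k$~sets, each a test or the
complement of a test.

The next lemma takes the place of the main lemma of~\cite{DGP}. Its proof is a
finite counterpart of the argument that a stable theory without type-definable
pseudoplanes is one-based \cite[Chapter~4]{Pillay}. The lines play the role of
canonical bases.

\begin{lem}\label{Lem: cover}
Let $P$ be a definable partition, $j\geq-1$, and $k\geq0$. There is a definable
partition~$P'$ whose parts are singletons or have rank at most~$j$, such that
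every $k$-cell over~$P$ of rank at most~$j$ meets boundedly many parts of~$P'$.
\end{lem}
\begin{proof}
We use induction on~$j$, for all~$k$ at once. For $j=-1$, take the partition
into singletons. For $j\geq0$, let $P^-$ be the partition obtained for $j-1$ and
$k+1$. Call a set \emph{small} if it meets boundedly many parts of~$P^-$. In the
rest of the proof, a \emph{cell} is a nonempty $k$-cell over~$P$ of rank at
most~$j$. For every cell~$D$, the sets $\dev(D,T)$ are small.

Write $D\sim D'$ if the two cells lie in the same part of~$P$ and have the same
large tests. We make two observations.

(1) If $D\sim D'$, then $D\setminus D'$ is small. Consider one of the tests~$T$
used to form~$D'$. If $D'\subseteq T$, then $T$ is large on both cells and
$D\setminus T=\dev(D,T)$. If $D'\cap T=\emptyset$, then $T$ is large on neither
and $D\cap T=\dev(D,T)$. So $D\setminus D'$ is a union of at most
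$k$~deviations.

(2) If $D\not\sim D'$, then $D\cap D'$ is small. Either the cells lie in
different parts of~$P$, or some test~$T$ is large on exactly one of them. In the
latter case, $D\cap D'\subseteq\dev(D,T)\cup\dev(D',T)$.

Next, we associate a line with every $\sim$-class~$\calK$. We regard each
$y\in A$ as a test on the set of cells, namely $\{\,D\mid y\in D\,\}$, and we let
$L_\calK$ be the set of all~$y$ that are large on~$\calK$. These sets form a
definable family. Choose $\calK_0\subseteq\calK$ of bounded size and with the
same rank as~$\calK$. Then
\[
  \bigcap\calK_0\ \subseteq\ L_\calK\ \subseteq\ \bigcup\calK_0\,.
\]
By~(2), distinct lines have a small intersection. By~(1), the set
$D\setminus L_\calK$ is small, for every $D\in\calK$.

Let $P'$ be the result of applying Proposition~\ref{Prop: lines} to $P^-$ and
these lines. A cell is covered by one line and boundedly many parts of~$P^-$,
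so it meets boundedly many parts of~$P'$. The parts of~$P'$ that lie in a part
of~$P^-$ are as required. Any other part lies in some~$L_\calK$. We split it
into boundedly many pieces, each contained in a member of~$\calK_0$ and hence of
rank at most~$j$. Since the parts are disjoint, a single colouring of~$A$
records all these pieces.
\end{proof}

Iterating the lemma, we obtain a tree of bounded height in which every test is
described by boundedly many nodes. For graphs, recursions of this kind are used
in~\cite{DEMMPT,DGP}.

\begin{prop}\label{Prop: one variable}
For every definable relation $R(\bar x,y)$ and every $q\geq1$, there are
definable functions $e_0,\dots,e_m:A\to A$ and definable relations
$R_i(\bar x,z)\subseteq C_i(\bar x,z)$, for $i\leq m$, with the following
properties.
\begin{enuma}
\item For every~$\bar a$, only boundedly many~$z$ satisfy $C_i(\bar a,z)$.
\item For all $\bar a$ and~$y$, there is an index~$i$ with $C_i(\bar a,e_i(y))$.
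  For the greatest such index, $R(\bar a,y)$ is equivalent to
  $R_i(\bar a,e_i(y))$.
\item If $R_i(\bar a_l,z)$ holds for all $l<q$, then there is some~$y$ such that
  $R(\bar a_l,y)$ holds for all $l<q$.
\end{enuma}
\end{prop}
\begin{proof}
Fix $m>\rk(A)$. We construct definable partitions $P_0,\dots,P_m$ such that the
parts of~$P_i$ are singletons or have rank less than $m-i$. Set $P_0:=\{A\}$.
Apply Lemma~\ref{Lem: cover} to~$P_i$ with $j:=m-i-2$ and $k:=1$, and let
$P_{i+1}$ be the common refinement of the result and~$P_i$. For $Q\in P_i$, every
set $\dev(Q,T)$ then meets boundedly many parts of~$P_{i+1}$. We regard the parts
of~$P_i$ as the nodes at level~$i$ of a tree. Its leaves are the singletons
forming~$P_m$.

For a test~$T$, let $\Xi(T)$ be the least set of nodes that contains the root
and, with a node~$Q$, all children of~$Q$ meeting $\dev(Q,T)$. Its size is at
most a constant~$s$. Call the other nodes \emph{ordinary} for~$T$. Membership
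in~$T$ is constant on $Q\setminus\dev(Q,T)$. It follows that it is constant on
every ordinary node and, moreover, on the union of the ordinary children of any
node.

A node is \emph{wide} if it is a leaf or has more than $2qs$ children. The
\emph{value} of~$T$ at a leaf $\{y\}$ is the truth value of $y\in T$. At any
other wide node, it is the truth value on the ordinary children. This is
definable: the value is true if and only if all but at most $s$~children are
contained in~$T$. A wide node is \emph{critical} for~$T$ if it has no wide proper
ancestor, or if its value differs from that of the nearest one.

Let $e_i(y)$ be a chosen representative of the part of~$P_i$ containing~$y$. Let
$C_i(\bar a,z)$ state that $z$ represents a node at level~$i$ that is critical
for~$T_{\bar a}$, and let $R_i(\bar a,z)$ state in addition that its value is
true.

(a) Suppose that a critical node has a nearest wide proper ancestor~$Q$. The
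child of~$Q$ leading to it is not ordinary, since otherwise the two values would
agree. Hence, every critical node is reached from a node of $\Xi(T)$ by a
descending path on which only the last node is wide. There are boundedly many
such paths.

(b) Follow the wide nodes from the leaf $\{y\}$ towards the root. The last one
is critical, and the value does not change up to and including the first
critical one.

(c) For a leaf this is trivial. Any other wide node has a child that is ordinary
for all $q$~tests, and we take $y$ from that child.
\end{proof}

\section{Stable relations and unary functions}
\label{Sect: functions}

\begin{defi}
(a) A relation $R(x_1,\dots,x_n)$ is \emph{flat} if it is a Boolean combination,
the same in all instances, of conditions $x_i\in U$ and $f(x_i)=g(x_j)$, where
$U\subseteq A$ and $f,g:A\to A$ are definable.

(b) A variable is \emph{algebraic} in a relation if every choice of values for
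the other variables leaves only boundedly many values for it.
\end{defi}

Normal forms of this type are familiar from quantifier elimination on classes of
bounded expansion~\cite{DKT}. Here the functions are not given in advance.

\begin{thm}\label{Thm: flat}
Over a tame and monadically stable class, every definable relation on~$A$ is
flat.
\end{thm}

Proposition~\ref{Prop: one variable} describes $R(\bar a,y)$ by boundedly many
elements that depend on the whole tuple~$\bar a$. We have to show that each of
them depends on a single component. We prepare this with two lemmas. Call a
relation $\pi(x_1,\dots,x_n)$ with $n\geq2$ \emph{thin} if, for a fixed~$t$, it
contains no set $X_1\times X_2\times\{a_3\}\times\dots\times\{a_n\}$ with
$|X_1|=|X_2|=t$.

\begin{lem}\label{Lem: thin}
If $x_1$, $x_2$, and~$y$ are algebraic in a definable relation $\psi(\bar x,y)$,
then $\exists y\,\psi$ is thin.
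\end{lem}
\begin{proof}
Let $b$ be a common bound for the three variables. Suppose that
$\exists y\,\psi$ contains $X_1\times X_2\times\{\bar a\}$ with $|X_1|=|X_2|=t$.
For every pair $(u,v)\in X_1\times X_2$, choose a witness~$c_{uv}$. The same
element is a witness for at most $bt$ pairs in $X_1\times X_2$, and at most $2b$
of these share a component with $(u,v)$.

Choose independent random subsets $Y_i\subseteq X_i$ of size~$s$. Call
$(u,v)\in Y_1\times Y_2$ \emph{spoilt} if $c_{uv}$ is also a witness for another
pair in $Y_1\times Y_2$. The expected number of spoilt pairs is at most
\[
  s^2\bigl(2b\cdot s/t+bt\cdot(s/t)^2\bigr)\,.
\]
If $t$ is large in terms of $b$ and~$s$, there is a choice without spoilt pairs.
Then the formula
\[
  u\in Y_1\ \land\ v\in Y_2\ \land\ (\exists y\in C)\,\psi(u,v,\bar a,y)
\]
defines every subgraph of $K_{s,s}$, for a suitable set~$C$ of witnesses. By
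Lemma~\ref{Lem: subgraphs}\,(a), this bounds~$s$, and therefore~$t$.
\end{proof}

\begin{lem}\label{Lem: thin flat}
If $\pi$ is thin and flat, there are boundedly many definable functions such
that every $\bar a\in\pi$ satisfies $a_i=g(a_j)$, for one of these functions~$g$
and some $i\neq j$.
\end{lem}
\begin{proof}
Let $n$ be the arity of~$\pi$, let $t$ witness that it is thin, and let $F$ be
the set of functions in its description. The \emph{colour} of $a\in A$ records
the sets~$U$ of the description that contain~$a$, and the equations $f(a)=g(a)$
with $f,g\in F$. For $G\subseteq F$, write $a\sim_Ga'$ if $a$ and~$a'$ have the
same colour and $f(a)=f(a')$ for all $f\in G$. Set
\[
  X_G(a):=\{\,f(a)\mid f\in F\setminus G\,\}
  \qquad\text{and}\qquad \beta:=(n+t)|F|\,.
\]
Call~$a$ \emph{$G$-rigid} if there is a set~$B$ of size at most~$\beta$ that is
disjoint from $X_G(a)$, but is disjoint from $X_G(a')$ for fewer than
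$t$~elements $a'\sim_Ga$.

(1) Every $\sim_G$-class has boundedly many $G$-rigid elements. Otherwise, the
Sunflower Lemma yields $\beta+t+1$ of them whose sets $X_G(a)$ pairwise
intersect in the same kernel. The set~$B$ belonging to one of them misses the
kernel, so it meets at most~$\beta$ of these sets. This contradicts rigidity.

(2) There are boundedly many definable functions~$p$ such that every $G$-rigid
element~$a$ with $G\neq\emptyset$ satisfies $a=p(f(a))$, for some $p$ and some
$f\in G$. To see this, let $H$ have the arcs $a\to f(a)$, for $f\in F$ with
$f(a)\neq a$. By Lemma~\ref{Lem: digraphs}\,(a), we can order~$A$ such that each
element has boundedly many smaller neighbours in~$H^+$. The values $f(a)$ with
$f\in G$ form a clique of~$H^+$. So the greatest of them leaves boundedly many
possibilities for the $\sim_G$-class of~$a$. By~(1), the $G$-rigid elements can
be divided into boundedly many sets on each of which some $f\in G$ is injective.
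We take the inverses of these injections, extended by the identity.

For $G=\emptyset$, there are only boundedly many rigid elements, and we use the
corresponding constant functions.

(3) Let $\bar a\in\pi$. For $i\in\{1,2\}$, set
\[
  V_i:=\{\,g(a_j)\mid g\in F,\ j\neq i\,\}
  \qquad\text{and}\qquad G_i:=\{\,f\in F\mid f(a_i)\in V_i\,\}\,.
\]
If $a_i$ is $G_i$-rigid, then by~(2) it is one of the constants or of the form
$p(g(a_j))$ with $j\neq i$, as desired. For a contradiction, suppose that this
is the case for neither index.

Taking $B:=V_1$, we find distinct elements $u_1,\dots,u_t\sim_{G_1}a_1$ whose
sets $X_{G_1}(u_k)$ miss~$V_1$. Now let
\[
  B:=V_2\cup\{\,f(u_k)\mid f\in F,\ 1\leq k\leq t\,\}\,.
\]
This set has size at most~$\beta$ and it misses $X_{G_2}(a_2)$. Indeed, for
$f\in G_1$ we have $f(u_k)=f(a_1)\in V_2$, and for $f\notin G_1$ the value
$f(u_k)$ lies outside $V_1\supseteq X_{G_2}(a_2)$. Hence, there are distinct
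elements $v_1,\dots,v_t\sim_{G_2}a_2$ whose sets $X_{G_2}(v_l)$ miss~$B$.

Compare $(u_k,v_l,a_3,\dots,a_n)$ with~$\bar a$. Corresponding components have
the same colour. An equation between two different variables is false in both
tuples if it contains a term $f(x_i)$ with $i\in\{1,2\}$ and $f\notin G_i$. In
all remaining equations, the terms have the same values in both tuples. So all
$t^2$ tuples belong to~$\pi$, contrary to the choice of~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: flat}]
We prove two statements by a simultaneous induction on $n\geq1$.
\begin{itemize}
\item[$(\mathrm F_n)$] Every definable $n$-ary relation is flat.
\item[$(\mathrm A_n)$] If $y$ is algebraic in a definable relation
  $\psi(x_1,\dots,x_n,y)$, there are boundedly many definable functions such
  that $\psi(\bar a,c)$ implies $c=g(a_j)$, for one of them and some~$j$.
\end{itemize}
Statement $(\mathrm F_1)$ is trivial, and $(\mathrm A_1)$ is
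Lemma~\ref{Lem: digraphs}\,(b).

First, we derive $(\mathrm F_{n+1})$ from $(\mathrm F_n)$ and $(\mathrm A_n)$.
Apply Proposition~\ref{Prop: one variable} to a relation $R(\bar x,y)$, and then
$(\mathrm A_n)$ to the relations~$C_i$. Consider the equations $e_i(y)=g(x_j)$
formed with the resulting functions. Suppose that $y$ and~$y'$ satisfy the same
equations over a tuple~$\bar a$. If one of $e_i(y)$ and $e_i(y')$ satisfies
$C_i(\bar a,z)$, then the two are equal. By~(b), $R(\bar a,y)$ is therefore
equivalent to $R(\bar a,y')$. Letting $\sigma$ range over the complete
conjunctions of these equations and their negations, we obtain
\[
  R(\bar x,y)\quad\Longleftrightarrow\quad
  \bigvee_\sigma\Bigl[\sigma(\bar x,y)\land
  \exists y'\bigl(\sigma(\bar x,y')\land R(\bar x,y')\bigr)\Bigr]\,.
\]
The quantified subformulae define $n$-ary relations, which are flat.

It remains to derive $(\mathrm A_n)$ from $(\mathrm F_n)$ and
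$(\mathrm A_{n-1})$, for $n\geq2$. Apply Proposition~\ref{Prop: one variable}
to~$\psi$, with $x_1$ as the distinguished variable and $q$ greater than the
bound for~$y$. In the resulting relations~$\psi_i$, the first variable is
algebraic by~(a), and $y$ is still algebraic by~(c). By~(b), $\psi(\bar a,c)$
implies $\psi_i(e_i(a_1),a_2,\dots,a_n,c)$ for some~$i$. So it is enough to prove
the claim for each~$\psi_i$. We repeat this step for~$x_2$, with $q$ greater than
the bounds for both $x_1$ and~$y$. Thus, we may assume that $x_1$, $x_2$, and~$y$
are all algebraic in~$\psi$.

The relation $\exists y\,\psi$ is thin by Lemma~\ref{Lem: thin}, and flat by
$(\mathrm F_n)$. By Lemma~\ref{Lem: thin flat}, every tuple in~$\psi$ satisfies
one of boundedly many equations $x_i=g(x_j)$ with $i\neq j$. For each of them, we
substitute $g(x_j)$ for~$x_i$ in~$\psi$ and apply $(\mathrm A_{n-1})$.
\end{proof}

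\begin{rem}
Theorem~\ref{Thm: flat} is a statement about first-order logic alone. By
repeated use of Lemma~\ref{Lem: digraphs}, the graph of the functions it provides
has transitive fraternal augmentations of bounded out-degree at every step. It
therefore has bounded expansion~\cite{NO}. Hence, every tame and monadically
stable class is equivalent, under first-order transductions, to a class of
bounded expansion. For graphs, this is the structural conclusion of~\cite{DGP}
with tameness in place of their assumption on neighbourhood complexity. We make
no algorithmic claim.
\end{rem}

\section{The transduction hierarchy}
\label{Sect: hierarchy}

We say that a binary symbol~$R$ has \emph{bounded clique-width} in~$\calC$ if
the class of reducts $\langle A,R\rangle$ is $\sqsubseteq\calT_\omega$. For
graphs, this agrees with the usual notion~\cite{CE}. Linear orders and tree
orders are examples. The condition is imposed on each relation separately, so
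several such relations together may well encode grids.

\begin{thm}\label{Thm: hierarchy}
Let $\calC$ be a class of finite relational structures.
\begin{enuma}
\item Suppose that every relation symbol is ladder-free in~$\calC$, or is binary
  and of bounded clique-width. Then $\calC$ is $\equiv$-equivalent to exactly
  one of the classes
  \[
    \emptyset\sqsubset\calT_0\sqsubset\calT_1\sqsubset\dots\sqsubset\calP
    \sqsubset\calT_\omega\sqsubset\calG\,.
  \]
\item If every symbol of arity at least three is ladder-free in~$\calC$, then
  $\calC$ is equivalent to one of these classes under $\CMSO$-transductions.
\item In all cases, $\calP\sqsubseteq\calC$, or $\calC$ is empty, or
  $\calC\equiv\calT_n$ for some~$n$.
\end{enuma}
\end{thm}

For ladder-free classes, the proof needs nothing beyond the preceding sections.
The remaining binary relations are handled by the following two results.

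\begin{thm}[{\cite[Theorem~1.1]{Siebertz}}]\label{Thm: Siebertz}
For every~$k$, there is an $\MSO$-transduction that maps each graph of
clique-width at most~$k$ to a clique expression of bounded width for it. Each
leaf of the expression is a copy of the vertex it denotes.
\end{thm}

\begin{thm}[\cite{BO}]\label{Thm: BO}
Under $\CMSO$-transductions, every class of graphs is equivalent to a standard
class.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Thm: hierarchy}]
If $\calG\sqsubseteq\calC$, all claims follow from Theorem~\ref{Thm: BC}. Suppose
otherwise, and let $\calC_0$ be the class of reducts to the ladder-free symbols.
Then $\calG\not\sqsubseteq\calC_0$. So $\calC_0$ is tame by Lemma~\ref{Lem: tame},
and monadically stable by Theorem~\ref{Thm: stability}\,(b). By
Theorem~\ref{Thm: flat}, its relations are flat. In every structure of~$\calC$,
replace these relations by the sets and the graphs of the functions that
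describe them. The resulting class~$\calC_1$ has relations of arity at most two.
There are first-order transductions in both directions, so $\calC\equiv\calC_1$.

(a) If $\calC$ is ladder-free, then $\calC_1$ is sparse, because a function has
at most $|X|$ pairs inside a set~$X$. The claim follows from
Theorem~\ref{Thm: BC}.

In general, consider a remaining relation~$R$ and the bipartite graph on
$A\times[2]$ that joins $\langle a,0\rangle$ to $\langle a',1\rangle$ if
$R(a,a')$. These graphs have bounded clique-width. We replace~$R$ by the
expression from Theorem~\ref{Thm: Siebertz}, given by its labels, its parent
function, the sides of its leaves, and the function sending each leaf to its
element of~$A$. This is a transduction. It can be undone by another one, since
the graph denoted by a clique expression is $\MSO$-definable in the expression.
Doing this for every~$R$ we obtain a sparse class equivalent to~$\calC$, and
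Theorem~\ref{Thm: BC} applies again.

(b) We encode a structure of~$\calC_1$ by a graph. For every element~$a$ and
every binary symbol~$R$, attach to~$a$ two new vertices $a_{R,0}$ and $a_{R,1}$,
and join $a_{R,0}$ to $a'_{R,1}$ if $R(a,a')$. This graph is obtained by a
transduction. Conversely, the structure can be recovered with the kinds of the
vertices and the unary relations as parameters. So $\calC$ is equivalent to a
class of graphs, and we apply Theorem~\ref{Thm: BO}.

(c) All paths can be produced from half-graphs. If $\calP\not\sqsubseteq\calC$,
Theorem~\ref{Thm: stability}\,(a) shows that $\calC$ is monadically stable and,
in particular, ladder-free. By~(a), it is equivalent to a standard class, which
must lie strictly below~$\calP$.
\end{proof}

\begin{cor}
Let $\calC$ be as in Theorem~\ref{Thm: hierarchy}\,\textup{(a).} If the
$\MSO$-theory of~$\calC$ is decidable, then $\calC\sqsubseteq\calT_\omega$. In
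particular, a ladder-free class of graphs with a decidable $\MSO$-theory has
bounded clique-width.
\end{cor}
\begin{proof}
Otherwise, $\calG\subseteq\tau(\calC)$ for some transduction~$\tau$. The class of
grids is $\MSO$-definable. Translating sentences backwards along~$\tau$ therefore
reduces its $\MSO$-theory, which is undecidable~\cite{Seese}, to that of~$\calC$.
\end{proof}

That a definable sparse encoding has this consequence is also pointed out in
\cite[Section~10]{Siebertz}.

\section{Prospects and conclusion}
\label{Sect: conclusion}

We have seen that the classification of Blumensath and Courcelle survives when
sparsity is weakened to the absence of long ladders, in any arity and without
counting. A class outside their chain would have to lie strictly above the
paths, and it would need a relation with long ladders of one of two kinds.
\begin{enumerate}[(i)]
\item The relation is binary and of unbounded clique-width. For graphs, this is
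  the remaining case of Seese's conjecture.
\item The relation has arity at least three. Here we do not know the answer even
  for $\CMSO$.
\end{enumerate}
Sections \ref{Sect: sparse} and~\ref{Sect: lines} do not use stability and apply
to such classes as well. What fails is the induction in Lemma~\ref{Lem: cover},
which spends new parameters on every value of the rank. Since a linear order is
not flat, an extension to unbounded rank will also require a more general normal
form.

\end{document}
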